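\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools,enumitem}

\newcommand\br{\mathbb R}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\n{\mathfrak n}
\newcommand\m{\mathfrak m}
\newcommand\z{\mathfrak z}
\newcommand\vg{\mathfrak v}
\newcommand\dalg{\mathfrak d}
\newcommand\bb{\mathfrak b}
\newcommand\kk{\mathfrak k}
\newcommand\ag{\mathfrak a}
\newcommand\cc{\mathfrak c}
\newcommand\pp{\mathfrak p}
\newcommand\sg{\mathfrak s}
\newcommand\so{\mathfrak{so}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Span{\operatorname{Span}}
\newcommand\<{\langle}
\renewcommand\>{\rangle}
\newcommand\ip{\<\cdot,\cdot\>}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{GeoL}{Geodesic Lemma \cite{DK}}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
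\newtheorem{remark}{Remark}

\begin{document}

\title[Geodesic orbit nilmanifolds of arbitrary signature]{Pseudo-Riemannian geodesic orbit nilmanifolds of arbitrary signature: realization and natural reductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to abelian direct factors, which nilpotent Lie algebras $\n$ carry a pseudo-Riemannian $G$-geodesic orbit metric, where $G=N\rtimes H$ and the signature is arbitrary. Some direct sum $\n\oplus\br^k$ has such a metric with nondegenerate derived algebra if and only if $[\n,\n]$ has a nondegenerate $\ad\n$-invariant symmetric form. If the derived algebra may be degenerate, there is no obstruction. We classify the naturally reductive nilmanifolds with nondegenerate derived algebra, in every signature and every step, by pairs consisting of a nilpotent quadratic Lie algebra and a quadratic Lie algebra of its skew-adjoint derivations. This extends the Riemannian classification of Gordon and Lauret. It also shows that, for these metrics, Gordon's two-step theorem holds in every signature whenever $\n$ has no abelian direct factor. Finally, a $3$-step geodesic orbit nilmanifold of signature $(p,q)$ with nondegenerate derived algebra exists if and only if $p,q\ge5$.
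\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $G$ be a connected Lie group acting transitively and isometrically on a pseudo-Riemannian manifold $M$. One calls $M$ a \emph{$G$-geodesic orbit manifold}, or \emph{$G$-GO manifold}, when each geodesic can be reparametrized as an orbit of a one-parameter subgroup of $G$. The basic examples are the naturally reductive spaces. The Riemannian theory is presented in \cite{BN}.

We are concerned with a simply connected nilpotent Lie group $N$ carrying a left-invariant metric. When the metric is definite, $N$ is normal in its isometry group \cite{W}. In indefinite signature this can fail \cite{dBO}, so a transitive group has to be specified. As in \cite{CWZ,NW,CNWZ,CZZ}, we always take $G=N\rtimes H$, where $H$ is a connected group of isometric automorphisms. Its Lie algebra $\h$ consists of skew-adjoint derivations of the metric Lie algebra $(\n,\ip)$ of $N$. We say that $(\n,\ip)$ is \emph{GO}, respectively \emph{naturally reductive}, if $G/H$ has that property for some such $H$. We put $\dalg=[\n,\n]$, and write $\z(\n)$ and $\z_2(\n)$ for the centre and the second centre of $\n$. The index of a metric of signature $(p,q)$ is $q$.

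Both properties can be tested on the Lie algebra.

\begin{GeoL}
A pseudo-Riemannian homogeneous space $G/H$ with reductive decomposition $\g=\h\oplus\m$ is $G$-GO exactly when each $T\in\m$ admits $A\in\h$ and $\kappa\in\br$ with
\[
\<[T+A,T']_\m,T\>=\kappa\<T,T'\>\quad\text{for all }T'\in\m.
\]
\end{GeoL}

We use $\m=\n$. For non-null $T$, the choice $T'=T$ forces $\kappa=0$, and the condition becomes
\begin{equation}\label{eq:go}
\<[T,T']+AT',T\>=0\quad\text{for all }T'\in\n.
\end{equation}
Every complement of $\h$ in $\g$ is the graph $\{T+D_T\}$ of a linear map $D:\n\to\h$. The graph is $H$-invariant if and only if
\begin{equation}\label{eq:equiv}
[A,D_T]=D_{AT}\quad\text{for all }A\in\h,\ T\in\n.
\end{equation}
The $\n$-component of $[T+D_T,T'+D_{T'}]$ is $[T,T']+D_TT'-D_{T'}T$, and $\<D_{T'}T,T\>=0$. Hence $G/H$ is naturally reductive if and only if some linear map $D$ satisfies \eqref{eq:equiv} and $A=D_T$ solves \eqref{eq:go} for every $T$; compare \cite[Proposition~2]{NW}.

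The subject starts from two Riemannian theorems. The first, due to Gordon \cite{Gor96}, says that a GO nilmanifold is at most two-step nilpotent. The second, due to Gordon \cite{Gor85} and Lauret \cite{Lau}, says that the naturally reductive nilmanifolds are those attached to orthogonal representations of compact Lie algebras.

The first theorem has been carried into indefinite signature one index at a time, assuming that $\dalg$ is nondegenerate. It remains true in index one \cite{NW} and in index two \cite{CNWZ}, but \cite{CNWZ} contains a $4$-step example of signature $(8,4)$. Chen, Zhang and Zhu \cite{CZZ} showed that in index three the possible steps are $1$, $2$ and $4$, and that $\dalg$ is abelian. When $\dalg$ is degenerate, the step is unbounded already in Lorentzian signature \cite{NW}. The second theorem was extended to two-step algebras with nondegenerate centre by Ovando \cite{Ov13}, and to Lorentzian two-step algebras with nondegenerate derived algebra by Luporini, Reggiani and Vittone \cite{LRV}. Ovando \cite{Ov11} also constructed naturally reductive groups of higher step. These results do not tell us which nilpotent groups occur when the index is unrestricted, or what the naturally reductive metrics of higher step look like.

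Our first main result, Theorem~\ref{th:class}, classifies the naturally reductive nilpotent metric Lie algebras with nondegenerate derived algebra, with no assumption on the signature or the step. They correspond to pairs $(\bb,\kk)$, where $\bb$ is a nilpotent Lie algebra with an invariant inner product, and $\kk$ is a Lie algebra of skew-adjoint derivations of $\bb$ with an invariant inner product of its own. The Gordon--Lauret construction is the case of abelian $\bb$.

The second, Theorem~\ref{th:real}, identifies the Lie algebras of GO nilmanifolds up to abelian factors:
\[
\begin{gathered}
\text{some $\n\oplus\br^k$ has a GO metric with nondegenerate derived algebra}\\
\iff\ \text{$\dalg$ has a nondegenerate $\ad\n$-invariant symmetric form.}
\end{gathered}
\]
The necessity of this condition is the first step in \cite{CWZ,NW,CNWZ,CZZ}. We prove that it is the only obstruction, and that the metric can be taken naturally reductive. In particular, every step occurs. Without the nondegeneracy requirement, all nilpotent Lie algebras occur in the same sense (Proposition~\ref{p:deg}).

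The abelian factor is essential. Theorem~\ref{th:factor} shows that a naturally reductive $\n$ with nondegenerate derived algebra has an abelian direct factor of dimension at least $\dim\n/\z_2(\n)$. So, for these metrics, the two-step theorem is valid in every signature among Lie algebras with no abelian factor. We do not decide whether this last statement extends to all GO metrics.

Finally, Theorem~\ref{th:three} shows how far the exclusion of step three in \cite{CZZ} extends. A $3$-step GO nilmanifold with nondegenerate derived algebra exists in signature $(p,q)$ precisely when $p,q\ge5$.

The main idea is to read the map $D$, restricted to $\dalg^\perp$, as a second Lie bracket. This bracket leaves the metric invariant, and $\n$ turns out to be a central extension of a quotient of the resulting Lie algebra. Our construction is related to that of \cite{Ov11}, which is based on the double extensions of Medina and Revoy \cite{MR}. There the two summands are a quadratic Lie algebra and a central ideal. Here the second summand is the derived algebra, which need not be central, and this choice is what allows a converse.

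Section~\ref{s:class} contains the classification, and Section~\ref{s:real} derives Theorems~\ref{th:real} and~\ref{th:factor} from it. Section~\ref{s:three} is devoted to step three, and Section~\ref{s:deg} to degenerate derived algebras. Section~\ref{s:ex} gives examples attaining the bound of Theorem~\ref{th:factor} in every step.

\section{Natural reductivity when the derived algebra is nondegenerate}
\label{s:class}

A real Lie algebra $(\bb,*)$ is \emph{quadratic} if it carries a nondegenerate symmetric form $\ip$ for which all the inner derivations $L_u:w\mapsto u*w$ are skew-adjoint. Equivalently, $\<u*w,w'\>$ is an alternating $3$-form. Every derivation $A$ of $\bb$ satisfies $[A,L_u]=L_{Au}$.

\begin{definition*}
A \emph{quadratic pair} $(\bb,\kk)$ consists of
\begin{enumerate}[label=(\roman*)]
\item a quadratic Lie algebra $(\bb,*,\ip)$;
\item a Lie algebra $\kk\subset\so(\bb)$ of derivations of $\bb$ with $[L_\bb,\kk]\subset\kk$;
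\item a nondegenerate symmetric form $(\cdot,\cdot)$ on $\kk$ that is invariant under the adjoint action of $\ag=\kk+L_\bb$.
\end{enumerate}
The pair is \emph{nilpotent} if $\bb$ is nilpotent.
\end{definition*}

Given a quadratic pair, put
\[
\bb_0=\{u\in\bb:\kk u=0\},\qquad \bb_1=\Span(\kk\bb)=\bb_0^\perp,\qquad \bar\bb=\bb/\bb_0.
\]
Since $\kk$ is an ideal of $\ag$, the subspaces $\bb_0$ and $\bb_1$ are $\ag$-invariant. In particular they are ideals of $\bb$. The form $\ip$ puts $\bar\bb$ and $\bb_1$ in duality. From $L_{Xu}=[X,L_u]$ we get
\begin{equation}\label{eq:b1}
L_{\bb_1}\subset\kk,\qquad\text{and hence}\qquad \bb_1*\bb_0=0.
\end{equation}
Write $\bar u$ for the class of $u$ in $\bar\bb$. Define $\ag$-equivariant linear maps $\omega:\Lambda^2\bar\bb\to\kk$ and $c:\kk\to\bar\bb$ by
\begin{equation}\label{eq:omega}
(\omega(\bar u,\bar u'),X)=\<Xu,u'\>,\qquad \<cX,w\>=(X,L_w),
\end{equation}
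where $u,u'\in\bb$, $X\in\kk$ and $w\in\bb_1$. Let $\n(\bb,\kk)$ be the orthogonal direct sum $\bb\oplus\kk$ with the bracket
\begin{equation}\label{eq:bracket}
[T,T']=\omega(\pi T,\pi T'),\qquad\text{where }\ \pi(u+X)=\bar u+cX\in\bar\bb.
\end{equation}

Two quadratic pairs are \emph{equivalent} if there is a linear isometry $f:\bb\to\bb'$ such that $X\mapsto fXf^{-1}$ is an isometry of $\kk$ onto $\kk'$ and the induced map $\bar\bb\to\bar\bb'$ is a Lie algebra isomorphism. When $\bb_0=0$, this is simply an isomorphism of pairs.

\begin{theorem}\label{th:class}
A nilpotent metric Lie algebra, of any signature, is naturally reductive with nondegenerate derived algebra if and only if it is isometrically isomorphic to $\n(\bb,\kk)$ for a nilpotent quadratic pair $(\bb,\kk)$. Two pairs give isometrically isomorphic algebras if and only if they are equivalent.
\end{theorem}

The proof rests on Propositions~\ref{p:construct} and~\ref{p:converse} and Lemma~\ref{l:nilp}. We begin with facts that hold for every GO metric.

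\subsection{Consequences of the geodesic lemma}

Let $\n$ be a nilpotent metric Lie algebra with $\dalg$ nondegenerate, and put $\vg=\dalg^\perp$. Then $\n=\vg\oplus\dalg$, both summands are $\h$-invariant, and $\vg$ generates $\n$. For $X\in\dalg$, define $j_X\in\so(\vg)$ by $\<j_XY,Y'\>=\<[Y,Y'],X\>$. Since $\h$ acts by skew-adjoint derivations,
\begin{equation}\label{eq:jequiv}
[A|_\vg,j_X]=j_{AX}\quad\text{for }A\in\h.
\end{equation}
The first two parts of the next proposition are known \cite[Proposition~1]{CZZ}; we include the short proof.

\begin{proposition}\label{p:go}
Suppose $\n$ is GO and $\dalg$ is nondegenerate.
\begin{enumerate}[label=\emph{(\alph*)}]
\item For every $T\in\n$, the operator $\ad T|_\dalg$ is skew-adjoint.
\item Let $T=X+Y$ with $X\in\dalg$ and $Y\in\vg$. An element $A\in\h$ solves \eqref{eq:go} if and only if
\begin{equation}\label{eq:AB}
AY=j_XY,\qquad AX=-[Y,X].
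\end{equation}
\item $\dalg=[\vg,\vg]$. In particular, $j$ is injective.
\item $\<j_{[Y,X]}Y,j_XY\>=0$ for all $X\in\dalg$ and $Y\in\vg$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For non-null $T=X+Y$, put $T'=Y$ in \eqref{eq:go}. This gives $\<[X,Y],X\>=0$, which extends to all $X$ and $Y$ by continuity. The elements acting skew-adjointly on $\dalg$ form a subalgebra, and this subalgebra contains $\vg$.

(b) Write $T'=X'+Y'$. By (a),
\[
\<[T,T'],T\>=\<j_XY,Y'\>-\<[Y,X],X'\>.
\]
Equation \eqref{eq:go} says that this equals $\<AT,T'\>$ for all $T'$.

(c) Let $X$ lie in the $\h$-invariant subspace $[\vg,\vg]$. If $X+Y$ is non-null, then \eqref{eq:AB} gives $[Y,X]\in[\vg,\vg]$. Such pairs are dense in $[\vg,\vg]\times\vg$, so $[\vg,[\vg,\vg]]\subset[\vg,\vg]$. As $\vg$ generates $\n$, we obtain $\dalg=[\vg,\vg]$. The kernel of $j$ is orthogonal to $[\vg,\vg]$, so it is zero.

(d) For non-null $X+Y$, choose $A$ as in (b). By \eqref{eq:jequiv} and \eqref{eq:AB},
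\[
A(j_XY)=-j_{[Y,X]}Y+j_X^2Y.
\]
Both $A(j_XY)$ and $j_X^2Y$ are orthogonal to $j_XY$. The identity follows, and it extends to all $X$ and $Y$ by continuity.
\end{proof}

\subsection{From a quadratic pair to a nilmanifold}

\begin{proposition}\label{p:construct}
Let $(\bb,\kk)$ be a quadratic pair and put $\n=\n(\bb,\kk)$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\n$ is a Lie algebra with derived algebra $\kk$. The map $\pi:\n\to\bar\bb$ is a surjective homomorphism with kernel $\z(\n)$.
\item For $u\in\bb$ and $X\in\kk$, the bracket $[u,X]$ in $\n$ equals the commutator $[L_u,X]$.
\item If $\bb$ is nilpotent, then $\n$ is nilpotent and naturally reductive. Its step is one more than that of $\bar\bb$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $w\in\bb_1$, equation \eqref{eq:omega} gives
\[
\<c\,\omega(\bar u,\bar u'),w\>=(\omega(\bar u,\bar u'),L_w)=\<w*u,u'\>=\<u*u',w\>.
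\]
Therefore
\begin{equation}\label{eq:comega}
c\,\omega(\bar u,\bar u')=\bar u*\bar u',
\end{equation}
and so $\pi[T,T']=\pi T*\pi T'$. Let $u,u',u''\in\bb$ represent $\pi T,\pi T',\pi T''$. For $X\in\kk$,
\[
([[T,T'],T''],X)=\<X(u*u'),u''\>=-\<u*u',Xu''\>.
\]
The cyclic sum of the last expression is zero, because a skew-adjoint derivation annihilates the $3$-form $\<u*u',u''\>$. This proves the Jacobi identity.

An element of $\kk$ orthogonal to the image of $\omega$ is the zero operator. Hence $\omega$ is surjective and $[\n,\n]=\kk$. Also, $\omega(\bar u,\cdot)=0$ only when $\kk u=0$, that is, when $\bar u=0$. Since $\pi$ is onto, $\z(\n)=\ker\pi$.

(b) For $X'\in\kk$,
\[
(\omega(\bar u,cX),X')=\<X'u,cX\>=(X,L_{X'u})=(X,[X',L_u])=([L_u,X],X').
\]

(c) Nilpotency and the value of the step follow from $\n/\z(\n)\cong\bar\bb$. Let $A\in\ag$ act on $\n$ by $A(u+X)=Au+[A,X]$. This action is faithful and skew-adjoint. It is by derivations, since $\omega$ and $c$ are equivariant. Take $\h=\ag$ and define
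\[
D_{u+X}=X-L_u.
\]
This map satisfies \eqref{eq:equiv}. It remains to check \eqref{eq:go} with $A=D_T$.

Each $X\in\kk$ induces a map $\bar\bb\to\bb_1$, and this map kills $cX$. Indeed, for $w\in\bb$,
\[
\<X(cX),w\>=-\<cX,Xw\>=-(X,[X,L_w])=(X,[L_w,X])=0.
\]
Thus $X(\pi T)=Xu$ for $T=u+X$. With $T'=u'+X'$ we obtain
\[
\<[T,T'],T\>=\<Xu,\bar u'+cX'\>=\<Xu,u'\>+([X,L_u],X').
\]
On the other hand, $D_TT=Xu+[X,L_u]$. Hence $\<[T,T'],T\>=\<D_TT,T'\>$, which is \eqref{eq:go}.
\end{proof}

\subsection{From a nilmanifold to a quadratic pair}

\begin{proposition}\label{p:converse}
A naturally reductive nilpotent metric Lie algebra $\n$ with nondegenerate derived algebra is isometrically isomorphic to $\n(\bb,\kk)$ for some quadratic pair.
\end{proposition}

\begin{proof}
Let $D:\n\to\h$ be the linear map describing the naturally reductive complement. By Proposition~\ref{p:go}(b), for all $X\in\dalg$ and $Y\in\vg$,
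\[
D_XY+D_YY=j_XY,\qquad D_XX+D_YX=-[Y,X].
\]
Comparing terms of the same degree in $X$ gives
\begin{equation}\label{eq:D}
D_YY=0,\qquad D_X|_\vg=j_X,\qquad D_YX=-[Y,X].
\end{equation}

Let $\bb$ be the space $\vg$ with the product $Y*Y'=-D_YY'$. By \eqref{eq:D} the product is skew-symmetric, and the operators $L_Y=-D_Y|_\vg$ are skew-adjoint. By \eqref{eq:equiv}, every $A\in\h$ restricts to a derivation of $*$. For $A=-D_Y$ this is the Jacobi identity. So $\bb$ is a quadratic Lie algebra.

Put $\kk=j(\dalg)$. Since $j$ is injective, we can define $(j_X,j_{X'})=\<X,X'\>$. Both $\kk$ and $L_\bb$ lie in $\h|_\vg$. By \eqref{eq:jequiv}, $\h|_\vg$ normalizes $\kk$ and preserves $(\cdot,\cdot)$. Hence $(\bb,\kk)$ is a quadratic pair.

Consider the linear isometry $\Phi:\n\to\n(\bb,\kk)$ given by $\Phi(Y+X)=Y+j_X$. For $Y,Y'\in\vg$, the definition of $\omega$ gives $\Phi[Y,Y']=\omega(\bar Y,\bar Y')=[\Phi Y,\Phi Y']$. For $X\in\dalg$, equations \eqref{eq:D} and \eqref{eq:jequiv} and Proposition~\ref{p:construct}(b) give
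\[
\Phi[Y,X]=-j_{D_YX}=[L_Y,j_X]=[\Phi Y,\Phi X].
\]
Thus $\Phi\circ\ad T=\ad(\Phi T)\circ\Phi$ for all $T\in\vg$. The elements $T$ with this property form a subalgebra of $\n$. It contains $\vg$, so it is all of $\n$.
\end{proof}

The algebra $\bb$ just obtained need not be nilpotent. The next lemma corrects this.

\begin{lemma}\label{l:nilp}
If $\n(\bb,\kk)$ is nilpotent, then it equals $\n(\bb',\kk)$ for a nilpotent quadratic pair $(\bb',\kk)$.
\end{lemma}

\begin{proof}
The algebra $\bar\bb$ is nilpotent, and $\bb_1$ is dual to $\bar\bb$ as a $\bb$-module. So every $L_u$ is nilpotent on $\bb_1$. Choose a regular element $u\in\bb$, and let $\bb=\cc\oplus\pp$ be the Fitting decomposition of $L_u$, with $\cc$ the generalized kernel. Then $\cc$ is a Cartan subalgebra, hence nilpotent. Since $L_u$ is skew-adjoint, $\pp=\cc^\perp$. We have $\bb_1\subset\cc$, and therefore $\pp\subset\bb_0$.

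Let $\bb'$ be the same metric vector space, with the old bracket on $\cc$ and with $\pp$ declared central. This is a nilpotent quadratic Lie algebra. Denote its inner derivations by $L'_w$. Each $X\in\kk$ kills $\pp$ and preserves $\cc$, so it is a derivation of $\bb'$.

For $w\in\bb_1$, the operators $L'_w$ and $L_w$ agree on $\cc$, and both kill $\pp$ by \eqref{eq:b1}. Hence $L'_w=L_w$ for these $w$. It follows that, for every $w\in\bb$ and $X\in\kk$,
\[
[X,L'_w]=L'_{Xw}=L_{Xw}=[X,L_w].
\]
So $(\bb',\kk)$ is a quadratic pair. The maps $\omega$ and $c$ in \eqref{eq:omega} are unchanged, and so is the bracket \eqref{eq:bracket}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
The first assertion follows from Propositions~\ref{p:construct} and~\ref{p:converse} and Lemma~\ref{l:nilp}.

Let $\Phi:\n(\bb,\kk)\to\n(\bb',\kk')$ be an isometric isomorphism. It maps the derived algebra $\kk$ onto $\kk'$, and hence $\bb$ onto $\bb'$. Put $f=\Phi|_\bb$. For $X\in\kk$ and $u,w\in\bb$,
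\[
\<(\Phi X)fu,fw\>=([fu,fw],\Phi X)=([u,w],X)=\<Xu,w\>.
\]
So $\Phi X=fXf^{-1}$. By Proposition~\ref{p:construct}(a), the map $\bar\bb\to\bar\bb'$ induced by $f$ is the map induced by $\Phi$ modulo the centres. It is therefore a Lie algebra isomorphism.

Conversely, given an equivalence $f$, put $\Phi(u+X)=fu+fXf^{-1}$. This isometry intertwines the two maps $\omega$. It also intertwines the two maps $c$, because $\omega$ is surjective and \eqref{eq:comega} holds. Hence it preserves \eqref{eq:bracket}.
\end{proof}

\begin{remark}
If $\bb$ is abelian, then $c=0$, and $\n(\bb,\kk)$ is the algebra attached to the representation of $\kk$ on $\bb$. A nilpotent quadratic Lie algebra with a definite form is abelian, so in the Riemannian case we recover \cite{Gor85,Lau}. For the eight-dimensional example of \cite[Section~3]{CZZ}, the algebra $\bb$ is the free $3$-step nilpotent algebra on two generators. In the basis used there, $p*q=s_0$, $p*s_0=-\ell_2$ and $q*s_0=\ell_1$.
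\end{remark}

\section{The underlying Lie algebras}
\label{s:real}

We now ask which nilpotent Lie algebras carry GO metrics with nondegenerate derived algebra. In this section $\n\oplus\br^k$ denotes a direct sum of Lie algebras with $\br^k$ abelian. The two summands are not required to be orthogonal.

\begin{theorem}\label{th:real}
Let $\n$ be a real nilpotent Lie algebra, and let $\beta$ be a nondegenerate symmetric bilinear form on $\dalg=[\n,\n]$. The following are equivalent.
\begin{enumerate}[label=\emph{(\alph*)}]
\item For some $k\ge0$, the form $\beta$ extends to a GO metric on $\n\oplus\br^k$.
\item The form $\beta$ is $\ad\n$-invariant.
\item For every $k\ge\dim\n+\dim\dalg$, the form $\beta$ extends to a naturally reductive metric on $\n\oplus\br^k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (a), and Proposition~\ref{p:go}(a) shows that (a) implies (b). Assume (b). Let $\bb=\n\ltimes\n^*$ be the cotangent algebra, with
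\begin{gather*}
(y+\xi)*(y'+\xi')=[y,y']-\xi'\circ\ad y+\xi\circ\ad y',\\
\<y+\xi,y'+\xi'\>=\xi(y')+\xi'(y).
\end{gather*}
It is nilpotent and quadratic. For $\xi\in\n^*$, the operator $L_\xi$ depends only on $\xi|_\dalg$, and it vanishes only if $\xi|_\dalg=0$. For $X\in\dalg$, put $J_X=L_\xi$, where $\xi$ is any extension of $\beta(X,\cdot)$. Then $X\mapsto J_X$ is a linear isomorphism of $\dalg$ onto the abelian ideal $\kk=L_{\n^*}$ of $L_\bb$.

By (b), the covector $y*\xi=-\xi\circ\ad y$ restricts to $\beta([y,X],\cdot)$ on $\dalg$. Thus $[L_y,J_X]=J_{[y,X]}$ for $y\in\n$. Using (b) once more, we see that the form $(J_X,J_{X'})=\beta(X,X')$ is invariant under $L_\bb$. So $(\bb,\kk)$ is a nilpotent quadratic pair, and $\hat\n=\n(\bb,\kk)$ is naturally reductive.

We identify the Lie algebra $\hat\n$. From $\<J_X(y+\xi),y'+\xi'\>=\beta(X,[y,y'])$ we get
\[
\bb_0=\z(\n)\oplus\n^*,\qquad \bar\bb=\n/\z(\n),\qquad \omega(\bar y,\bar y')=J_{[y,y']}.
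\]
By \eqref{eq:comega}, $cJ_X=\bar X$. Define $\rho:\hat\n\to\n$ by $\rho(y+\xi+J_X)=y+X$. Then \eqref{eq:bracket} reads
\[
[T,T']=J_{[\rho T,\rho T']}.
\]
Hence $\rho$ is a homomorphism, and its kernel is central of dimension $\dim\n+\dim\dalg$.

Choose a linear complement $V$ of $\dalg$ in $\n$, and put $\iota(y+X)=y+J_X$ for $y\in V$ and $X\in\dalg$. Then $\rho\iota$ is the identity, and $[\iota T,\iota T']=J_{[T,T']}=\iota[T,T']$. So $\hat\n$ is the direct sum of $\iota(\n)\cong\n$ and the abelian ideal $\ker\rho$. The metric induced on $\iota(\dalg)=\kk$ is $\beta$. This proves (c) for $k=\dim\n+\dim\dalg$. For larger $k$, add to $\bb$ an orthogonal abelian factor on which $\kk$ acts trivially.
\end{proof}

Call $\n$ \emph{realizable} if some $\n\oplus\br^k$ has a GO metric with nondegenerate derived algebra.

\begin{corollary}\label{c:examples}
\begin{enumerate}[label=\emph{(\alph*)}]
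\item Every two-step nilpotent Lie algebra is realizable.
\item The $s$-step filiform algebra with basis $e_0,\dots,e_s$ and nonzero brackets $[e_0,e_i]=e_{i+1}$, $1\le i<s$, is realizable if and only if $s$ is even. Here $s\ge2$.
\item No free nilpotent Lie algebra of step $s\ge3$ is realizable.
\item There are realizable algebras of every step, and every nilpotent Lie algebra is a subalgebra of a realizable one.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Every form on $\dalg$ is invariant.

(b) The operator $\ad e_0|_\dalg$ has rank $s-2$, and a skew-adjoint operator has even rank. For even $s$, the form $\beta(e_i,e_l)=(-1)^i\delta_{i+l,s+2}$ is symmetric, nondegenerate and invariant.

(c) A nondegenerate invariant form puts $\dalg/[\n,\dalg]$ in duality with $\z(\n)\cap\dalg$. For $r\ge2$ generators, the first space has dimension $r(r-1)/2$. The second contains the $r(r-1)$ independent elements $(\ad x)^{s-1}y$, where $x$ and $y$ are distinct generators.

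(d) Let $\sg$ be semisimple with Killing form $B$. The algebra $\sg\otimes(t\br[t]/t^{s+1}\br[t])$ is $s$-step nilpotent. Its derived algebra has the nondegenerate invariant form $\beta(xt^i,yt^l)=\delta_{i+l,s+2}B(x,y)$. For $\sg=\mathfrak{sl}(s+1,\br)$, the strictly upper triangular matrices embed in this algebra by $E_{il}\mapsto E_{il}t^{l-i}$. By Ado's theorem, every nilpotent Lie algebra embeds in the strictly upper triangular matrices of some size.
\end{proof}

The factor $\br^k$ cannot be omitted from Theorem~\ref{th:real}. For instance, Proposition~\ref{p:go}(c) shows that an algebra with two generators and $\dim\dalg>1$ has no GO metric with nondegenerate derived algebra. In the naturally reductive case much more is true. Let
\[
a(\n)=\dim\z(\n)-\dim(\z(\n)\cap\dalg).
\]
This is the largest dimension of an abelian direct factor of $\n$.

\begin{theorem}\label{th:factor}
Let $\n$ be a naturally reductive nilpotent metric Lie algebra, of any signature, with nondegenerate derived algebra. Then
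\[
a(\n)\ge\dim\n/\z_2(\n).
\]
In particular, if $\n$ has no nonzero abelian direct factor, then it is at most two-step nilpotent.
\end{theorem}

\begin{proof}
Write $\n=\n(\bb,\kk)$, and project $\z(\n)=\ker\pi$ to $\bb$ along $\kk=\dalg$. The kernel of this projection is $\z(\n)\cap\dalg$. Its image is $\{u\in\bb:\bar u\in c(\kk)\}$, which equals $\bb*\bb+\bb_0$ by \eqref{eq:comega} and the surjectivity of $\omega$. Thus
\begin{equation}\label{eq:a}
a(\n)=\dim(\bb*\bb+\bb_0).
\end{equation}
In a quadratic Lie algebra, $(\bb*\bb)^\perp=\z(\bb)$. Therefore
\[
a(\n)\ge\dim\bb/\z(\bb)\ge\dim\bar\bb/\z(\bar\bb)=\dim\n/\z_2(\n),
\]
where the last equality uses $\bar\bb\cong\n/\z(\n)$.
\end{proof}

\section{The $3$-step nilpotent case}
\label{s:three}

By Corollary~\ref{c:examples}(d), step three does occur once the index is large enough. We now find exactly where it begins. The lower bound below applies to all GO metrics, whether naturally reductive or not.

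\begin{theorem}\label{th:three}
A $3$-step nilpotent GO metric Lie algebra of signature $(p,q)$ with nondegenerate derived algebra exists if and only if $p\ge5$ and $q\ge5$.
\end{theorem}

We first construct an example of signature $(5,5)$. Let $\bb$ have basis $e_1,e_2,e_3$, $f_1,f_2,f_3$, with nonzero pairings $\<e_i,f_i\>=1$ and nonzero brackets
\[
e_1*e_2=f_3,\qquad e_2*e_3=f_1,\qquad e_3*e_1=f_2.
\]
It is quadratic and two-step nilpotent. Write $L_i=L_{e_i}$. For $i=2,3$, define $X_i\in\so(\bb)$ by $X_ie_1=e_i$ and $X_if_i=-f_1$, with all other basis vectors sent to zero. These operators annihilate the $3$-form of $\bb$, so they are derivations.

The algebra $\kk=\Span(X_2,X_3,L_2,L_3)$ is abelian, and
\[
[L_1,X_i]=-L_i,\qquad [L_1,L_i]=0\qquad(i=2,3).
\]
Hence the form on $\kk$ with nonzero pairings $(X_2,L_3)=1$ and $(X_3,L_2)=-1$ is invariant. So $(\bb,\kk)$ is a nilpotent quadratic pair. Here $\bb_0=\br f_1$, and $\bar\bb$ is two-step. By Proposition~\ref{p:construct}, $\n(\bb,\kk)$ is $3$-step and naturally reductive. Its signature is $(5,5)$, and its nonzero brackets are
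\[
[e_1,e_i]=X_i,\quad [e_1,X_i]=-L_i\quad(i=2,3),\qquad [e_1,f_2]=L_3,\quad [e_1,f_3]=-L_2.
\]

For the lower bound, let $\n$ be a $3$-step GO algebra with nondegenerate derived algebra. For $Y\in\vg$, define a bilinear form on $\vg$ by
\[
\sigma_Y(W,W')=\<[Y,[Y,W]],[Y,W']\>.
\]
It is skew-symmetric by Proposition~\ref{p:go}(a). The same proposition shows that $[\n,\dalg]$ is totally isotropic, since
\[
\<[T,X],[T',X']\>=-\<X,[T,[T',X']]\>=0\quad\text{for }T,T'\in\n,\ X,X'\in\dalg.
\]

\begin{lemma}\label{l:sigma}
The form $\sigma_Y$ is nonzero for all $Y$ in an open dense subset of $\vg$.
\end{lemma}

\begin{proof}
Since $\sigma_Y$ is polynomial in $Y$, it suffices to rule out that $\sigma_Y=0$ for all $Y$. Suppose this is the case. For vectors in $\vg$, put
\[
e(Y,U;W)=[Y,[U,W]]+[U,[Y,W]].
\]
The Jacobi identity gives
\begin{equation}\label{eq:engel}
3[Y,[U,U']]=e(Y,U;U')-e(Y,U';U).
\end{equation}
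Fix $Y$, and write $g(W;U,U')=\<[Y,[Y,W]],[U,U']\>$. The term linear in $t$ in $\sigma_{Y+tU}(W,W')=0$ gives
\[
\<e(Y,U;W),[Y,W']\>=-g(W;U,W').
\]
Also $g(W;U,U')=-\<[Y,W],[Y,[U,U']]\>$ by Proposition~\ref{p:go}(a). Substituting \eqref{eq:engel}, we find
\[
3g(W;U,U')=-g(U;U',W)-g(U';W,U).
\]
In other words, $2g=-\Sigma$, where $\Sigma$ is the cyclic sum of $g$. Taking cyclic sums gives $2\Sigma=-3\Sigma$. Hence $\Sigma=0$ and $g=0$.

Since $\dalg=[\vg,\vg]$ is nondegenerate, $[Y,[Y,W]]=0$ for all $Y,W\in\vg$. Polarizing gives $e=0$, so $[\vg,[\vg,\vg]]=0$ by \eqref{eq:engel}. As $\vg$ generates $\n$, the algebra is at most two-step, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
Orthogonal sums of the above example with abelian metric Lie algebras give every signature with $p,q\ge5$.

Conversely, let $\n$ be as in Lemma~\ref{l:sigma}, and take $Y$ with $\sigma_Y\ne0$. Then $\sigma_Y$ has rank at least two. So the totally isotropic space $[\n,\dalg]$ has dimension at least two. Hence $\dalg$ has at least two positive and two negative squares.

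Next, polarize Proposition~\ref{p:go}(d) in $X$:
\[
\<j_{[Y,X]}Y,j_{X'}Y\>+\<j_XY,j_{[Y,X']}Y\>=0.
\]
Replace $X'$ by $[Y,X']$. The second term then vanishes, because $\n$ is $3$-step. This shows that
\[
S_Y=\{j_{[Y,X]}Y:X\in\dalg\}
\]
is totally isotropic. It lies in $Y^\perp\cap\vg$, since each $j_X$ is skew-adjoint. Moreover,
\[
\sigma_Y(W,W')=\<j_{[Y,[Y,W]]}Y,W'\>,
\]
so $\dim S_Y\ge2$. In particular $\vg$ is indefinite.

By Lemma~\ref{l:sigma}, we may now choose $Y$ with $\<Y,Y\><0$ and $\sigma_Y\ne0$. The nondegenerate space $Y^\perp\cap\vg$ contains a totally isotropic plane, so $\vg$ has at least three negative squares. Choosing $\<Y,Y\>>0$ instead gives at least three positive squares. Adding the contributions of $\dalg$ and $\vg$, we obtain $p,q\ge5$.
\end{proof}

\section{Degenerate derived algebras: the obstruction disappears}
\label{s:deg}

If $\dalg$ is allowed to be degenerate, the analogue of Theorem~\ref{th:real} has no hypothesis.

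\begin{proposition}\label{p:deg}
For every nilpotent Lie algebra $\n$ of dimension $n$, the algebra $\n\oplus\br^n$ has a naturally reductive metric of signature $(n,n)$ with totally isotropic derived algebra.
\end{proposition}

\begin{proof}
Identify the central summand $\br^n$ with $\n^*$, and put $\<y+\xi,y'+\xi'\>=\xi(y')+\xi'(y)$. For $x\in\n$, the operator
\[
A_x(y+\xi)=[x,y]-\xi\circ\ad x
\]
is a skew-adjoint derivation, and $[A_x,A_y]=A_{[x,y]}$. Take $\h=\{A_x:x\in\n\}$ and $D_{y+\xi}=-A_y$. Then \eqref{eq:equiv} holds. For $T=y+\xi$ and $T'=y'+\xi'$, we have $[T,T']+D_TT'=\xi'\circ\ad y$. Its pairing with $T$ is $\xi'([y,y])=0$, so \eqref{eq:go} holds as well.
\end{proof}

The manifold obtained here is familiar. The graph of $D$ is a subalgebra isomorphic to $\n\ltimes\n^*$, and the metric is the standard bi-invariant metric of the cotangent group. Only the simply transitive group has changed.

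\section{Example: the abelian factor cannot be made smaller}
\label{s:ex}

We finish with a family for which equality holds in Theorem~\ref{th:factor}, in every step $s\ge2$. Let $\sg\neq0$ be a real semisimple Lie algebra with Killing form $B$. Consider the truncated current algebras
\begin{align*}
\bb&=\sg\otimes\bigl(t\br[t]/t^s\br[t]\bigr), & \<xt^i,yt^l\>&=\delta_{i+l,\,s}\,B(x,y),\\
\kk&=\sg\otimes\bigl(\br[t]/t^{s-1}\br[t]\bigr), & (xt^i,yt^l)&=\delta_{i+l,\,s-2}\,B(x,y).
\end{align*}
Both are quadratic. The algebra $\kk$ acts faithfully on $\bb$ by the skew-adjoint derivations $xt^i:yt^l\mapsto[x,y]t^{i+l}$, and it contains $L_\bb$. So $(\bb,\kk)$ is a nilpotent quadratic pair, with $\bb_0=0$.

The algebra $\bb$ is $(s-1)$-step nilpotent. Hence $\n=\n(\bb,\kk)$ is an $s$-step naturally reductive algebra of dimension $2(s-1)\dim\sg$, with nondegenerate derived algebra. By \eqref{eq:a} and $\n/\z(\n)\cong\bb$,
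\[
a(\n)=\dim(\bb*\bb)=(s-2)\dim\sg=\dim\bb/\z(\bb)=\dim\n/\z_2(\n).
\]
The derived length of $\bb$, and therefore that of $\n$, tends to infinity with $s$. Thus the metabelian property proved in \cite{CZZ} for index three has no analogue that is uniform in the signature.

\end{document}
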